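\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propC}{Proposition C}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{S^1}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\title{Amalgamation over the circle via Weyl's character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Thom's theorem that $S^1$, $\SU(2)$, and $\SO(3)$
are compact amalgamation bases. The Hermitian Positivstellensatz used in
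the original proof is replaced by an explicit factorization into characters
of a unitary group, which is read off from Weyl's character formula.
For compact Lie groups, the amalgam is a unitary group whose size is given
by a closed formula.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

G.~M. Bergman asked whether two compact groups that share a circle, or a
copy of $\SU(n)$, always embed compatibly in a third compact group
\cite[Question~20]{Bergman}. A.~Thom \cite{Thom} recently showed that this
is possible over $S^1$, $\SU(2)$, and $\SO(3)$. His proof, the only one we
know of, applies the Hermitian Positivstellensatz of D.~W. Catlin and
J.~P. D'Angelo \cite{CD} to certain kernels on a Grassmannian. We prove the
same theorem using only textbook character theory.

The key ingredient is a classical consequence of Weyl's character formula.
If $\chi$ is a character of $\U(m)$, then $u\mapsto\chi(u^k)$ is in general
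only a difference of characters. It becomes a character, however, after
multiplication by a fixed character \emph{that does not depend on $\chi$}.

All compact groups are Hausdorff and all homomorphisms are continuous.
A \emph{representation} is a homomorphism to some $\U(d)$, $d\ge1$, and a
\emph{character} is the trace of a representation, irreducible or not.
A compact group $H$ is a \emph{compact amalgamation base} if, whenever
$\iota_A:H\hookrightarrow A$ and $\iota_B:H\hookrightarrow B$ are
embeddings into compact groups, there are embeddings $j_A$ of $A$ and
$j_B$ of $B$ into one compact group with
$j_A\circ\iota_A=j_B\circ\iota_B$.

\medskip

We prove both main results of \cite{Thom} and keep their labels.

\begin{propA}[Thom]
Let $H$ be $\T$, $\SU(2)$, or $\SO(3)$, embedded in compact Lie groups $A$
and $B$ by $\iota_A$ and $\iota_B$. For some $d$, there are faithful
representations $\pi:A\to\U(d)$ and $\tau:B\to\U(d)$ with
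$\pi\circ\iota_A=\tau\circ\iota_B$.
\end{propA}

\begin{thmB}[Thom]
Each of $\T$, $\SU(2)$, and $\SO(3)$ is a compact amalgamation base.
\end{thmB}

For the circle, we start with representations $A\to\U(m)$ and
$B\to\U(\ell)$, and look for characters of $\U(m)$ and $\U(\ell)$ that pull
back to the same function on $\T$. If a representation of $\T$ has weights
$w_1\ge\dots\ge w_m$, call $(w_i-w_j)_{i<j}$ its \emph{gap list}.
Let $a$ and $b$ be the gap lists on the two sides. We can arrange that both
contain $1$. Products over a list are always taken with multiplicity.
For $t\in\T$, put
\[
 F_0(t)=1,\qquad F_k(t)=|1+t+\dots+t^{k-1}|^2\quad(k\ge1),
\]
and let
\begin{equation}\label{eq:g}
 g=F_2\prod_{p\in a}F_p\prod_{q\in b}F_q.
\end{equation}
The common circle character will be
\begin{equation}\label{eq:common}
 \prod_{p\in a}\prod_{q\in b}g(z^{pq}).
\end{equation}
Both $g$ and \eqref{eq:common} are symmetric in $a$ and $b$, so it is
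enough to obtain \eqref{eq:common} from a character of $\U(m)$. This is
done by the following statement.

\begin{propC}
Let $a,b$ be finite lists of nonnegative integers, where $b$ contains $1$,
and define $g$ by \eqref{eq:g}. For every $m\ge1$, the function
\[
 \varphi(u)=\prod_{q\in b}\ \prod_{1\le i<j\le m}g\bigl((x_i/x_j)^q\bigr),
\]
where $x_1,\dots,x_m$ are the eigenvalues of $u$, is a character of $\U(m)$.
\end{propC}

The reason is that $\varphi(u)=\prod_{q\in b}\theta(u^q)$ for a character
$\theta$. Each factor $\theta(u^q)$ needs one multiplier to become a
character. Since these multipliers do not depend on $\theta$, we have been
free to build them into $\theta$ itself, and the factor with $q=1$ supplies
them all.

Proposition~C takes the place of \cite[Proposition~C]{Thom}, which asserts
Schur positivity for all sufficiently high powers of a different
polynomial. We neither use nor reprove that assertion. No large exponent
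has to be chosen here, so the dimension in Proposition~A is explicit; see
Remark~\ref{rem:dimension}.

\medskip

The frame of the argument comes from earlier work. Matching restricted
characters is Bergman's strategy, and the passage to general compact groups
by Peter--Weyl is also his \cite[Section~1 and pp.~273--274]{Bergman}.
M.~Joswig, M.~Kummer, A.~Thom, and C.~H. Yun \cite{JKTY} recast the matching
as a Schur-positivity problem and solved instances in $\SU(3)$ by computer.
From \cite{Thom} we take three ideas: a double product that is symmetric in
two lists (there, the lists of weights), the use of the weight $1$, and the
computation of the kernel from the maximum of the character.
The reduction of $\SU(2)$ and $\SO(3)$ to the circle is due to J.~S. Israel
\cite[Proposition~I.1.2]{Israel}. Our pointers into \cite{Bergman} and
\cite{Israel} follow \cite{Thom}.
The identity \eqref{eq:steinberg} behind the multipliers is well known
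\cite[Exercise~7.30]{Stanley}. For prime powers $k$, it is the character
form of the Andersen--Haboush theorem on tensoring a Frobenius twist with a
Steinberg module \cite[II.3.19]{Jantzen}. What is new is its use for
amalgamation, made possible by passing from weights to gaps and by the
choice \eqref{eq:g}. The proofs below quote only the standard facts listed
in Section~\ref{sec:weyl}.

\medskip

Section~\ref{sec:positivity} contains the proof of Proposition~C, and
Section~\ref{sec:kernel} computes the kernel of the resulting
representation. The circle is treated in Section~\ref{sec:matching}, and
the other two groups in Section~\ref{sec:su2}.

\medskip

\noindent\textbf{AI declaration.} The argument and the text of this note
were produced by Claude, an AI system made by Anthropic.

\section{Power maps and unitary characters}\label{sec:positivity}

\subsection{The Weyl character formula}\label{sec:weyl}

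We use the following facts about a compact group; see
\cite[Chapter~5]{Folland}. Sums, products, and complex conjugates of
characters are characters. Representations with the same character are
conjugate by a unitary matrix. By Peter--Weyl, representations separate
points, and a compact Lie group has a faithful representation.

We view class functions on $\U(m)$ as symmetric functions of the
eigenvalues $x=(x_1,\dots,x_m)$, and write
$x^k=(x_1^k,\dots,x_m^k)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$.
The only other result we need is the following; see \cite[Chapter~VI]{BtD}.

\begin{theorem}[Weyl]\label{thm:weyl}
The irreducible characters of $\U(m)$ are exactly the Laurent polynomials
\[
 \chi_\mu(x)=\frac{\det\bigl(x_i^{\mu_j}\bigr)_{i,j=1}^m}{\Delta(x)},
 \qquad \mu\in\Z^m,\quad \mu_1>\dots>\mu_m.
\]
\end{theorem}

\subsection{Multipliers for the power maps}

For $k\ge0$ and $u\in\U(m)$, put
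\[
 J_k(u)=\prod_{i<j}F_k(x_i/x_j).
\]
The order of the eigenvalues is irrelevant because $F_k(t^{-1})=F_k(t)$.
Note that $J_0=J_1=1$.

\begin{lemma}\label{lem:multiplier}
If $\chi$ is a character of $\U(m)$ and $k\ge0$, then
$u\mapsto J_k(u)\chi(u^k)$ is a character. In particular, $J_k$ is a
character.
\end{lemma}

\begin{proof}
For $k=0$, the function is the positive integer $\chi(1)$. For $k\ge1$, let
\[
 \sigma(x)=\frac{\Delta(x^k)}{\Delta(x)}
 =\prod_{i<j}\bigl(x_i^{k-1}+x_i^{k-2}x_j+\dots+x_j^{k-1}\bigr),
\]
so that $J_k=\overline\sigma\sigma$. If $\mu$ is strictly decreasing, then
so is $k\mu$, and cancelling $\Delta(x^k)$ gives the identity of Laurent
polynomials
\begin{equation}\label{eq:steinberg}
 \sigma(x)\,\chi_\mu(x^k)
 =\frac{\det\bigl(x_i^{k\mu_j}\bigr)}{\Delta(x)}=\chi_{k\mu}(x).
\end{equation}
Summing over the irreducible constituents of $\chi$, we see from
Theorem~\ref{thm:weyl} that $\sigma(u)\chi(u^k)$ is a character.
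The case $\chi=1$ shows that $\sigma$ is a character, hence so is
$\overline\sigma$. Thus
$J_k(u)\chi(u^k)=\overline{\sigma(u)}\cdot\sigma(u)\chi(u^k)$ is a product
of two characters.
\end{proof}

\begin{proof}[Proof of Proposition C]
By Lemma~\ref{lem:multiplier}, the function
\[
 \theta(u)=\prod_{i<j}g(x_i/x_j)
 =J_2(u)\prod_{p\in a}J_p(u)\prod_{q\in b}J_q(u)
\]
is a character. Let $b'$ be the list $b$ with one entry $1$ removed.
Since $J_1=1$, we have
\[
 \varphi(u)=\theta(u)\prod_{q\in b'}\theta(u^q)
 =J_2(u)\cdot\prod_{p\in a}J_p(u)\cdot
   \prod_{q\in b'}\bigl(J_q(u)\,\theta(u^q)\bigr).
\]
By the same lemma, the right side is a product of characters.
\end{proof}

\section{Faithfulness modulo scalars}\label{sec:kernel}

The factor $F_2$ was included in \eqref{eq:g} to control the kernel.

\begin{lemma}\label{lem:kernel}
In the setting of Proposition~C, let $\Phi$ be a representation of $\U(m)$
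with character $\varphi$. Then $\ker\Phi$ is the group of scalar matrices.
\end{lemma}

\begin{proof}
We have $u\in\ker\Phi$ if and only if $\varphi(u)=\varphi(1)$, and this
holds for scalar $u$. In general, $\varphi(u)/\varphi(1)$ is a product of
numbers of the form $F_k(t)/F_k(1)\in[0,1]$. Since $b$ contains $1$, they
include
\[
 F_2(x_i/x_j)/F_2(1)=|1+x_i/x_j|^2/4\qquad(i<j).
\]
If the product is $1$, then each of these is $1$. So all eigenvalues of $u$
are equal, and $u$ is scalar.
\end{proof}

\section{Matching gap lists and compact amalgams}\label{sec:matching}

We first produce a gap equal to $1$, and then apply Proposition~C on both
sides. The groups in the next two statements need not be Lie groups.

\begin{lemma}\label{lem:weight}
If $\iota:\T\hookrightarrow G$ is an embedding into a compact group, then
$G$ has a representation $S$ such that $1$ is a weight of $S\circ\iota$.
\end{lemma}

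\begin{proof}
Taking tensor products and duals shows that the integers occurring as a
weight of some $S\circ\iota$ form a subgroup $e\Z$ of $\Z$, with $e\ge0$.
If $z\in\T$ and $z^e=1$, then every representation of $G$ kills $\iota(z)$,
so $z=1$ by Peter--Weyl. Hence $e=1$.
\end{proof}

\begin{proposition}\label{prop:match}
Let $H=\T$, let $\iota_A:H\hookrightarrow A$ and
$\iota_B:H\hookrightarrow B$ be embeddings into compact groups, and let
$\rho_A$ and $\rho_B$ be representations of $A$ and $B$. Then there are
representations $\pi:A\to\U(d)$ and $\tau:B\to\U(d)$ with
\[
 \pi\circ\iota_A=\tau\circ\iota_B,\qquad
 \ker\pi\subseteq\ker\rho_A,\qquad \ker\tau\subseteq\ker\rho_B.
\]
\end{proposition}

\begin{proof}
Take $S_A$ and $S_B$ from Lemma~\ref{lem:weight}, and add a trivial summand
to form
\[
 R_A=\rho_A\oplus S_A\oplus\mathbf 1:A\to\U(m),\qquad
 R_B=\rho_B\oplus S_B\oplus\mathbf 1:B\to\U(\ell).
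\]
Both $R_A\circ\iota_A$ and $R_B\circ\iota_B$ have $0$ and $1$ among their
weights, so their gap lists $a$ and $b$ contain $1$. Proposition~C gives a
representation $\Phi$ of $\U(m)$ for the pair $(a,b)$, and a representation
$\Psi$ of $\U(\ell)$ for the pair $(b,a)$. The function $g$ is the same in
both cases. Let $\pi=\Phi\circ R_A$ and $\tau=\Psi\circ R_B$.

Because of the trivial summand, the only scalar matrix in the image of
$R_A$ is the identity. Lemma~\ref{lem:kernel} therefore gives
$\ker\pi=\ker R_A\subseteq\ker\rho_A$, and likewise
$\ker\tau\subseteq\ker\rho_B$.

The eigenvalues of $R_A(\iota_A(z))$ are $x_i=z^{w_i}$, where
$w_1\ge\dots\ge w_m$ are the weights. So the ratios $x_i/x_j$ with $i<j$
are the numbers $z^p$ with $p\in a$. The same holds for $R_B$ and $b$, and
therefore
\[
 \operatorname{tr}\pi(\iota_A(z))
 =\prod_{q\in b}\prod_{p\in a}g(z^{pq})
 =\prod_{p\in a}\prod_{q\in b}g(z^{qp})
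 =\operatorname{tr}\tau(\iota_B(z)).
\]
Thus $\pi\circ\iota_A$ and $\tau\circ\iota_B$ have the same character.
In particular they have the same dimension $d$, and they become equal once
$\tau$ is conjugated by a suitable element of $\U(d)$. This does not change
$\ker\tau$.
\end{proof}

\begin{proof}[Proof of Proposition A and Theorem B for $H=\T$]
For Proposition~A, apply Proposition~\ref{prop:match} to faithful
representations $\rho_A$ and $\rho_B$.

For Theorem~B, apply it to every pair $\rho=(\rho_A,\rho_B)$ of
representations, obtaining $\pi_\rho$ and $\tau_\rho$ with values in
$\U(d_\rho)$. The homomorphisms $j_A=(\pi_\rho)_\rho$ and
$j_B=(\tau_\rho)_\rho$ into the compact group $\prod_\rho\U(d_\rho)$
satisfy $j_A\circ\iota_A=j_B\circ\iota_B$. By the kernel inclusions and
Peter--Weyl they are injective. Since $A$ and $B$ are compact, they are
embeddings.
\end{proof}

\begin{remark}\label{rem:dimension}
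Let $P$ be the product of all nonzero entries of $a$ and of $b$. Then
$g(1)=(2P)^2$, and setting $z=1$ in \eqref{eq:common} gives
\[
 d=(2P)^{2\binom m2\binom\ell2}.
\]
For example, the circles with weights $(1,0)$ in $\U(2)$ and $(2,1,0)$ in
$\U(3)$ have $a=(1)$, $b=(1,2,1)$, and $g=F_2^2$. Since
$F_2(t)F_2(t^2)=F_4(t)$, Proposition~C gives the characters $J_2^2J_4^2$ of
$\U(2)$ and $J_2^2$ of $\U(3)$. Both restrict to $|1+z|^8|1+z^2|^4$ and
have dimension $4^6$. We have not tried to make $d$ small.
\end{remark}

\section{The groups \texorpdfstring{$\SU(2)$ and $\SO(3)$}{SU(2) and SO(3)}
and further questions}\label{sec:su2}

In our setting, Israel's reduction \cite{Israel} amounts to one more
conjugation.

\begin{proof}[Proof of Proposition A and Theorem B for $\SU(2)$ and $\SO(3)$]
Let $H$ be one of these groups. It contains a circle $T$ that meets every
conjugacy class: the diagonal matrices in $\SU(2)$, or the rotations about
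a fixed axis in $\SO(3)$. Given $\iota_A,\iota_B,\rho_A,\rho_B$, apply
Proposition~\ref{prop:match} to the restrictions of $\iota_A$ and $\iota_B$
to $T$. The characters of $\pi\circ\iota_A$ and $\tau\circ\iota_B$ are
class functions on $H$ that coincide on $T$, so they are equal. After a
unitary conjugation of $\tau$, we have $\pi\circ\iota_A=\tau\circ\iota_B$
on all of $H$. Hence Proposition~\ref{prop:match} holds for $H$ as well.
This is the only property of $H$ that was used to deduce Proposition~A and
Theorem~B in Section~\ref{sec:matching}.
\end{proof}

The symmetry of \eqref{eq:common} rests on the fact that the irreducible
characters of the circle are power maps, which make sense on every unitary
group. This fails for a torus of higher rank, and our argument does not
decide Bergman's question for $\SU(n)$ with $n\ge3$.

\begin{thebibliography}{9}

\bibitem{Bergman}
G.~M. Bergman, \emph{The amalgamation basis of the category of compact
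groups}, Manuscripta Math. \textbf{58} (1987), no.~3, 253--281.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie
groups}, Graduate Texts in Mathematics, vol.~98, Springer, 1985.

\bibitem{CD}
D.~W. Catlin and J.~P. D'Angelo, \emph{An isometric imbedding theorem for
holomorphic bundles}, Math. Res. Lett. \textbf{6} (1999), 43--60.

\bibitem{Folland}
G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press,
1995.

\bibitem{Israel}
J.~S. Israel, Thesis; cited after \cite{Thom}.

\bibitem{Jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed.,
Mathematical Surveys and Monographs, vol.~107, American Mathematical
Society, 2003.

\bibitem{JKTY}
M.~Joswig, M.~Kummer, A.~Thom, and C.~H. Yun, \emph{Some thoughts and
experiments on Bergman's compact amalgamation problem}, arXiv:2304.08365
(2023).

\bibitem{Stanley}
R.~P. Stanley, \emph{Enumerative combinatorics}, vol.~2, Cambridge
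University Press, 1999.

\bibitem{Thom}
A.~Thom, \emph{Bergman's amalgamation problem over the circle},
arXiv:2609.27820 (2026).

\end{thebibliography}
\end{document}
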